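\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{algpseudocode}
\algtext*{EndIf}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\wc}{\mathord{?}}

\begin{document}

\title{On the Undecidability of Evasiveness in String Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rivest proved in 1977 that searching a text of length $n$ for a pattern of length $m$ takes at least $n-m+1$ character queries in the worst case. Tuza, and later He, Huang and Sun, gave criteria for a pattern to be \emph{evasive}, i.e.\ to force all $n$ queries. The latter authors also related evasiveness to Skolem's Problem.

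We show that for the standard generalizations of string matching no complete effective criterion exists. It is undecidable whether a finite set of binary patterns is evasive. It is also undecidable whether Rivest's bound holds for a \emph{single} binary pattern with wildcards, when all occurrences are to be reported, and for a single pattern with character classes, when one only asks whether it occurs. In each case no algorithm can even separate the instances that need $n-O(1)$ queries from those in which a constant fraction of every long text can be skipped. The proofs go through a labeling game on a line, which simulates conjunctive grammars over a one-letter alphabet.
\end{abstract}

\section{Introduction}
String matching is the task of locating a pattern in a text. The algorithms of Knuth, Morris and Pratt~\cite{KMP} and of Boyer and Moore~\cite{BM} solve it for one plain pattern. Three generalizations are nearly as classical: finite sets of patterns~\cite{AC}, patterns with wildcards~\cite{FP}, and patterns with character classes~\cite{Abr}. Each can be solved by a finite automaton that reads the text once. The Boyer--Moore algorithm does better on typical texts, because it skips characters. One would like to know which patterns allow characters to be skipped on \emph{every} text. This is a question about \emph{decision tree complexity}, the worst-case number of characters examined by the best deterministic algorithm that knows the pattern and the length of the text.

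\subsection{Notations and Previous Work}
We write $[n]=\{1,\dots,n\}$, and $p[i]$ for the $i$-th symbol of $p$. We consider three search problems on texts of length $n$.
\begin{itemize}
\item A \emph{dictionary} is a set $P\subseteq\{0,1\}^m$. Let $D_P(n)$ be the decision tree complexity of deciding whether a binary text contains a member of $P$. The dictionary is \emph{evasive} if $D_P(n)=n$ for all sufficiently large $n$.
\item A \emph{wildcard pattern} is a string $p\in\{0,1,\wc\}^m$, where $\wc$ matches either bit. Let $D^{\rm all}_p(n)$ be the decision tree complexity of reporting all occurrences of $p$ in a binary text.
\item A \emph{class pattern} over a finite alphabet $\Sigma$ is a sequence $q$ of $m$ subsets of $\Sigma$, where $q[i]$ matches each of its elements. Let $D_q(n)$ be the decision tree complexity of deciding whether $q$ occurs in a text over $\Sigma$.
\end{itemize}
For one plain pattern $p$ over an alphabet of size $\sigma\ge2$, let $D_p(n)$ be the complexity of deciding whether $p$ occurs. The subject starts with the following bound.

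\begin{theorem}[\cite{Riv}]
Every plain pattern $p$ of length $m$ has $D_p(n)\ge n-m+1$ for all $n$.
\end{theorem}

For the more general problems this bound may fail, and it can only fail by a wide margin.

\begin{prop}\label{prop:dich}
Let $D$ be one of $D_P$, $D_p^{\rm all}$, $D_q$. Either $D(n)\ge n-m+1$ for all $n$, or there is $\varepsilon>0$ such that $D(n)\le(1-\varepsilon)n$ for all sufficiently large $n$.
\end{prop}
\begin{proof}
Suppose $D(n_0)\le n_0-m$. A text of length $n\ge n_0$ has at most $n/(n_0-m+1)+1$ windows of length $n_0$ chosen so that any $m$ consecutive positions lie in one of them. Solving the problem in each of these windows costs at most $\frac{n_0-m}{n_0-m+1}\,n+n_0$ queries.
\end{proof}

\begin{definition}
In the first case of Proposition~\ref{prop:dich} the instance \emph{satisfies Rivest's bound}. In the second case it is \emph{skippable}.
\end{definition}

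Tuza~\cite{Tuza} found an adversary strategy which shows that more than half of the plain binary patterns are evasive. He, Huang and Sun matched his lower bound with an algorithm.

\begin{theorem}[\cite{HHS}]
For all but an $O(m^5\sigma^{-m/2})$ fraction of the plain patterns $p$ of length $m$, we have $D_p(n)=n-(n\bmod c)$ for all sufficiently large $n$, where $c$ is the greatest common divisor of the periods of $p$.
\end{theorem}

They also applied the algebraic method of Rivest and Vuillemin~\cite{RV}, which works equally for dictionaries. Let $u_n$ be the sum of $(-1)^{s[1]+\dots+s[n]}$ over the texts $s$ that contain a pattern. If $u_n\ne0$, then all $n$ characters must be queried. The sequence $u_n$ satisfies a linear recurrence, and this is how Skolem's Problem on the zeros of such sequences enters. It is decidable whether an integer linear recurrence sequence has finitely many zeros~\cite{BeM}, so the method gives an effective sufficient condition for evasiveness.

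Coarser questions also have effective answers. Membership in a regular language takes $O(1)$ or $\Theta(n)$ queries~\cite{AGS}; see also~\cite{Mos}. Amarilli, Labbe and Paperman~\cite{ALP} showed that the order of growth is decidable, even under a regular promise. Reporting all occurrences of a nonempty dictionary always takes $n-O(1)$ queries, as one sees by concatenating patterns~\cite{BRS}. On the negative side, Loff and Milovanov~\cite{LM} proved that computing the decision tree complexity of one function, given by a circuit, is PSPACE-hard.

\subsection{Our Contributions}
We show that the classification of plain patterns has no effective counterpart for any of the three problems above.

\begin{theorem}[Main]\label{thm:main}
Given a Turing machine, one can compute a dictionary $P$, a wildcard pattern $p$ and a class pattern $q$ with the following properties.
\begin{enumerate}
\item If the machine runs forever on the empty input, then $D_P(n)=n$ whenever $n$ is at least the length of the patterns in $P$, and both $p$ and $q$ satisfy Rivest's bound.
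\item If the machine halts on the empty input, then $P$, $p$ and $q$ are all skippable.
\end{enumerate}
\end{theorem}

Each value $D(n)$ can be computed by exhaustive search, and the set of non-halting machines is not recursively enumerable. The following consequences are therefore immediate.

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item It is undecidable whether a binary dictionary is evasive. Every recursively enumerable class of evasive dictionaries omits infinitely many evasive dictionaries.
\item For each of the three problems, deciding whether Rivest's bound holds is co-r.e.-complete.
\item There is no computable function $f$ such that every skippable wildcard pattern of length $m$ violates Rivest's bound at some $n\le f(m)$.
\end{enumerate}
\end{corollary}

So the algebraic method is necessarily incomplete for dictionaries, and a decision procedure for Skolem's Problem would not repair it. Likewise, although the order of growth of the query complexity of a regular language is decidable, one cannot decide whether the leading constant is $1$.

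The source of undecidability is the order of the queries. The algorithm chooses where to split an unread interval, and the adversary chooses on which side to keep a difficulty. Section~\ref{sec:game} shows that this alternation simulates conjunctive grammars over one letter. Their emptiness problem is undecidable by a theorem of Je\.z and Okhotin~\cite{JO}, on which we rely. Section~\ref{sec:dict} turns the game into a dictionary, and Section~\ref{sec:single} turns it into a single pattern.

Some of the ideas have antecedents. Simulating a two-player game by queries is the idea behind~\cite{LM}. Our records, which contain a pointer into themselves, resemble address functions and the cheat sheets of~\cite{ABK}. Encoding several objects by translates of a single one appears in~\cite{JO1} and in the tiling reductions of~\cite{GT}.

\section{A Labeling Game}\label{sec:game}

\begin{definition}
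A \emph{list system} consists of a finite set $\Gamma$ of labels, a relation $E\subseteq\Gamma^2$, and nonempty \emph{lists} $A_1,\dots,A_K\subseteq\Gamma$, where $K\ge4$. It defines a game on a row of cells indexed by $\Z$. In each round Asker names an unlabeled cell and a list, and Labeler writes a label from that list in the cell. A \emph{clash} is a pair of cells $i,i+1$ whose pair of labels is not in $E$.

The system is \emph{safe} if Labeler has a strategy that never produces a clash. It is \emph{unsafe} if, for some $N$, Asker can force a clash using only the cells $1,\dots,N$.
\end{definition}

\subsection{Undecidability of the Game}
We describe conjunctive grammars over the alphabet $\{a\}$ in binary normal form, identifying the word $a^n$ with the number $n$. A \emph{conjunct} is either the symbol $a$ or a pair $YZ$ of nonterminals. Each nonterminal has finitely many \emph{rules}, and each rule is a nonempty set of conjuncts. Sets $\Lang(X)$ of positive integers are defined by induction on $n$:
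\begin{itemize}
\item the conjunct $a$ \emph{holds at} $n$ if $n=1$;
\item the conjunct $YZ$ \emph{holds at} $n$ if $n=i+j$ for some $i\in\Lang(Y)$ and $j\in\Lang(Z)$;
\item $n\in\Lang(X)$ if all conjuncts of some rule for $X$ hold at $n$.
\end{itemize}

\begin{theorem}[\cite{JO}, with the normal form of \cite{Okh}]\label{thm:JO}
Given a Turing machine, one can compute such a grammar and a nonterminal $S$ so that $\Lang(S)=\emptyset$ if and only if the machine runs forever on the empty input.
\end{theorem}

This is the co-r.e.-completeness of emptiness for unary conjunctive grammars. The normal form also allows a rule $S\to\varepsilon$; replacing it by $S\to a$ does not affect emptiness.

\begin{lemma}\label{lem:game}
Given such a grammar, one can compute a list system that is safe if $\Lang(S)=\emptyset$ and unsafe otherwise.
\end{lemma}
\begin{proof}
Add a nonterminal $U$ with the single rule $\{a\}$, so that $\Lang(U)=\{1\}$. A \emph{claim} is a set of conjuncts. It is \emph{true at} $n$ if none of its conjuncts holds at $n$. It \emph{denies} $X$ if it meets every rule for $X$. By the definition of $\Lang(X)$,
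\begin{equation}\label{eq:deny}
n\notin\Lang(X)\iff\text{some claim that denies $X$ is true at $n$.}
\end{equation}
The empty claim is true everywhere. The \emph{full} claim, consisting of all conjuncts, denies every nonterminal.

Let $\mathcal C$ be the set of claims. Choose a finite set $\Phi$ of at least two \emph{faces} and a map $\cl:\Phi^2\to\mathcal C$ with the following property. For any distinct faces $\alpha,\alpha'$ and any claims $C,C'$, there are faces $\gamma,\delta$ with
\[
\cl(\alpha,\gamma)=\cl(\delta,\alpha)=C,\qquad \cl(\alpha',\gamma)=\cl(\delta,\alpha')=C'.
\]
A uniformly random map fails with probability at most $2|\Phi|^2|\mathcal C|^2(1-|\mathcal C|^{-2})^{|\Phi|}$. This is less than $1$ for large $|\Phi|$, so exhaustive search finds a suitable map.

A label is a pair consisting of a left face and a right face. A label with right face $\alpha$ may be followed in $E$ by a label with left face $\beta$ exactly when $a\notin\cl(\alpha,\beta)$. For all faces $\alpha,\beta$ and every conjunct $YZ\in\cl(\alpha,\beta)\cup\{SU\}$ there is a list
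\[
A(\alpha,\beta,YZ)=\{(\gamma,\delta): \cl(\alpha,\gamma)\text{ denies }Y\ \text{ or }\ \cl(\delta,\beta)\text{ denies }Z\}.
\]
These lists are nonempty, and, counted with repetitions, there are at least $|\Phi|^2\ge4$ of them.

A \emph{gap} is a pair of labeled cells $x<y$ with no labeled cell between them. Its length is $y-x$. Its claim is $\cl(\alpha,\beta)$, where $\alpha$ is the right face at $x$ and $\beta$ is the left face at $y$. The gap is \emph{true} if its claim is true at its length, and \emph{false} otherwise. A clash is the same thing as a false gap of length $1$.

Suppose first that $\Lang(S)=\emptyset$. We show that Labeler can keep all gaps true. Let Asker name a cell and the list $A(\alpha,\beta,YZ)$. Let $\alpha'$ be the right face of the nearest labeled cell on the left, or any face other than $\alpha$ if there is no such cell. Define $\beta'$ symmetrically.
\begin{itemize}
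\item $\alpha'\ne\alpha$. Labeler picks $\gamma$ with $\cl(\alpha,\gamma)$ full and $\cl(\alpha',\gamma)$ empty, and $\delta$ with $\cl(\delta,\beta')$ empty. The label $(\gamma,\delta)$ is in the list, and the new gaps have empty claims. The case $\beta'\ne\beta$ is symmetric.
\item $\alpha'=\alpha$ and $\beta'=\beta$. The cell splits a true gap with claim $\cl(\alpha,\beta)$ into parts of lengths $i$ and $j$. The conjunct $YZ$ belongs to this claim or equals $SU$, so it does not hold at $i+j$. Hence $i\notin\Lang(Y)$ or $j\notin\Lang(Z)$; by symmetry assume the former. By~\eqref{eq:deny}, Labeler can pick $\gamma$ so that $\cl(\alpha,\gamma)$ denies $Y$ and is true at $i$. He picks $\delta$ with $\cl(\delta,\beta)$ empty.
\end{itemize}
So the system is safe.

Now suppose that $n\in\Lang(S)$. Consider a gap with faces $\alpha,\beta$ and length $i+j$, where $i\in\Lang(Y)$, $j\in\Lang(Z)$ and $YZ\in\cl(\alpha,\beta)\cup\{SU\}$. If Asker splits it into lengths $i$ and $j$ using the list $A(\alpha,\beta,YZ)$, then by~\eqref{eq:deny} one of the two new gaps is false. She first has the cells $1$ and $n+2$ labeled, and makes this move with $YZ=SU$, $i=n$ and $j=1$. A false gap of length greater than $1$ has in its claim a conjunct $YZ$ that holds at its length, so she can repeat the move. The false gaps get shorter, and she reaches a clash.
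\end{proof}

\subsection{Playing a Round with Binary Queries}\label{sec:records}
Fix a list system. In a query problem the algorithm only chooses positions, so it has no direct way to name a list. We let it do so by the position of its first query within a group of bits.

Choose $\ell$ with $2^\ell\ge|\Gamma|K\ell$. A \emph{message} is a triple $M=(c,k,r)$ with $k\in[K]$, $c\in A_k$ and $r\in[\ell]$. Its \emph{label} is $c$ and its \emph{hole} is $(k,r)$. Fix an injective encoding $e(M)\in\{0,1\}^\ell$ of the messages.

A \emph{record} is a binary array with $K$ rows and $\ell$ columns. Let $y_M$ be the record whose rows all equal $e(M)$. A record \emph{spells} $M$ if it agrees with $y_M$ everywhere except possibly at the hole of $M$. It is \emph{invalid} if it spells no message. A sequence $(M_i)_{i\in\Z}$ of messages is \emph{legal} if every two consecutive labels form a pair in $E$. Since $(\Gamma,E)$ is a finite graph, one can decide which finite sequences extend to legal ones.

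\begin{figure}[h]
\centering
\fbox{\parbox{0.8\linewidth}{
\begin{algorithmic}[1]
\Function{Probe}{$k$}
\State query row $k$
\If{row $k$ equals $e(M)$ for a message $M$ whose hole is not in row $k$}
  \State query all remaining entries except the hole of $M$
  \If{the record spells $M$} \Return \emph{skip}
  \EndIf
\EndIf
\State query all remaining entries
\If{the record spells a message} \Return its label
\EndIf
\State \Return \emph{invalid}
\EndFunction
\end{algorithmic}}}
\caption{Naming the list $A_k$ on an unread record}
\label{fig:probe}
\end{figure}

\begin{lemma}\label{lem:record}
\begin{enumerate}
\item[(a)] If $M\ne M'$, then $y_M$ and $y_{M'}$ differ in at least two entries that are holes of neither. Hence a record spells at most one message, and flipping any entry other than the hole of that message makes it invalid.
\item[(b)] If \textsc{Probe}$(k)$ in Figure~\ref{fig:probe} returns a label, then this label is in $A_k$.
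\end{enumerate}
\end{lemma}
\begin{proof}
The records $y_M$ and $y_{M'}$ differ in an entire column, which has $K\ge4$ entries. This gives (a). For (b), suppose the record spells a message $M$ whose hole is not in row $k$. Then row $k$ equals $e(M)$, and the procedure returns \emph{skip}. So a returned label belongs to a message of the form $(c,k,r)$, and $c\in A_k$.
\end{proof}

For a safe system we define the \emph{record adversary}, which answers queries to records indexed by $\Z$. When record $i$ is queried for the first time, at entry $(k,r)$, the adversary names cell $i$ and list $A_k$ against Labeler's safe strategy and receives a label $c$. It sets $M_i=(c,k,r)$ and from then on answers according to $y_{M_i}$. Thus \emph{the hole of $M_i$ is the first entry of record $i$ that was queried}. At any moment, the messages chosen so far can be extended to a legal sequence, by naming the remaining cells one after another.

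\section{Proof of Theorem~\ref{thm:main} for Dictionaries}\label{sec:dict}
Fix a list system. Put $h=K\ell+3$ and $B=2K\ell+5$. A \emph{block} is a string $0^h1\,y\,1$ of length $B$, where $y$ is a record written row by row. A \emph{legal string} is a two-way infinite concatenation of blocks whose records spell a legal sequence. Let $m=3B$, and let
\[
P=\{\text{binary strings of length $m$ that occur in no legal string}\}.
\]
This dictionary is computable from the list system. We need two lemmas about it.

\begin{lemma}\label{lem:upper}
If the list system is unsafe, then $P$ is skippable.
\end{lemma}

\begin{lemma}\label{lem:lower}
If the list system is safe, then $D_P(n)=n$ for all $n\ge m$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $P$]
Apply Theorem~\ref{thm:JO} and Lemma~\ref{lem:game} to the machine, and construct $P$ from the resulting list system. Lemmas~\ref{lem:upper} and~\ref{lem:lower} give the two cases.
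\end{proof}

\subsection{Proofs of the Two Lemmas}
A record has fewer than $h$ bits and is surrounded by 1's. So in a legal string the \emph{marker} $0^h1$ occurs exactly at the beginnings of the blocks, and one marker determines all block boundaries.

\begin{lemma}\label{lem:factor}
A text of length at least $m$ contains no member of $P$ if and only if it occurs in a legal string.
\end{lemma}
\begin{proof}
The ``if'' direction is clear. Conversely, suppose that every window of length $m$ occurs in a legal string. Two consecutive windows overlap in $3B-1$ characters, so they share a marker and induce the same block boundaries. Any two consecutive complete blocks of the text lie in one window. Hence their records spell messages whose labels form a pair in $E$. Now extend the sequence of complete blocks to the left as in a legal string containing the first window, and to the right as in one containing the last window. The result is a legal string containing the text.
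\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Suppose that Asker forces a clash on $N$ cells. The algorithm reads the first $m$ characters and stops if they form a member of $P$. Otherwise they contain a marker, which fixes the only possible block boundaries. The algorithm divides the complete blocks after position $m$ into groups of $N$.

In each group it follows Asker's strategy. When she names cell $i$ and list $A_k$, it runs \textsc{Probe}$(k)$ on the $i$-th record of the group and treats a returned label as Labeler's answer. By Lemma~\ref{lem:record}(b) this answer is permitted. So the play in the group ends with \emph{skip}, with \emph{invalid}, or with a clash.

In the last two cases the text occurs in no legal string, so by Lemma~\ref{lem:factor} it contains a member of $P$. The algorithm stops, having made at most $m+n/2$ queries.

Otherwise every group ends with \emph{skip}. The algorithm then reads everything except the skipped holes, fills these with 0's, and tests the resulting string. If either this string or the true text occurs in a legal string, then so does the other, because the block boundaries are the ones we used and changing a hole does not change the message spelled. So the answer is correct, and $n/(NB)-O(1)$ characters have been skipped.
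\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
The adversary lays the text over an infinite row of blocks so that its first and last positions both fall in runs $0^h$. This is possible because $h>B/2$, and two subsets of $\Z_B$ of size $h$ intersect. Every record is then entirely inside or entirely outside the text. Queries outside the records are answered according to the form of a block, and queries to records are answered by the record adversary.

Suppose that an algorithm halts without reading some position $z$. Continue querying until the whole text is known, with $z$ last. The resulting text $s$ occurs in a legal string, so it contains no member of $P$. Let $s'$ be $s$ with position $z$ flipped.

Assume that $s'$ also occurs in a legal string. The text contains two complete blocks, and one of them avoids $z$. Its marker forces the same block boundaries for $s'$ as for $s$. Hence $z$ lies in a record. It was not the first entry of that record to be queried, so it is not the hole. By Lemma~\ref{lem:record}(a) the flipped record is invalid, a contradiction.

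By Lemma~\ref{lem:factor}, $s'$ contains a member of $P$. The algorithm gives the same answer on $s$ and $s'$, so it errs.
\end{proof}

\section{A Single Pattern}\label{sec:single}
With a single pattern, all constraints have to be imposed by translates of one string. It is convenient to work first with several tracks and with an infinite text.

A \emph{multi-track pattern} of width $W$ is a finite family of strings $\pi_v\in\{0,1,\wc\}^W$, called \emph{tracks}. The text has one binary position $(z,v)$ for every \emph{site} $z\in\Z$ and every track $v$. The \emph{alignment} $\lambda\in\Z$ \emph{lies over} the sites $\lambda+1,\dots,\lambda+W$. If $\pi_v[o]\ne\wc$, it \emph{checks} the position $(\lambda+o,v)$ and \emph{demands} the bit $\pi_v[o]$ there. An alignment is \emph{alive} as long as no answer contradicts one of its demands, and \emph{dead} afterwards. An unread position is \emph{exposed} if no live alignment checks it. A wildcard pattern is the case of one track.

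\begin{definition}
A multi-track pattern is \emph{exposable} if, for some $R$, there is a query strategy that reads only at the sites $1,\dots,R$ and always ends with an exposed position at one of these sites. It is \emph{resistant} if an adversary can answer any finite sequence of queries so that, at every moment, no position is exposed and every site has a live alignment over it.
\end{definition}

\begin{lemma}\label{lem:multi}
Given a list system, one can compute a multi-track pattern that is resistant if the system is safe and exposable if it is unsafe.
\end{lemma}

\begin{lemma}\label{lem:merge}
Given a multi-track pattern, one can compute a wildcard pattern, not consisting only of wildcards, that is resistant if the given pattern is resistant and exposable if the given pattern is exposable.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $p$ and $q$]
Let $p$, of length $m$, be obtained from the machine by Theorem~\ref{thm:JO} and Lemmas~\ref{lem:game}, \ref{lem:multi} and~\ref{lem:merge}. Define $q$ over $\Sigma=\{0,1\}\times2^{[m]}$ by
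\[
q[i]=\begin{cases}\Sigma,&\text{if }p[i]=\wc,\\ \{(p[i],X): i\notin X\},&\text{otherwise.}\end{cases}
\]
Thus the first component of a character is matched against $p$, and the second component can refute selected alignments.

Suppose the machine halts, so that $p$ is exposable. Run the exposing strategy on $\lfloor n/R\rfloor$ disjoint intervals of the text. Then read everything except one exposed position in each interval. Every alignment within the text is now dead or has had all its checked positions read, so all occurrences of $p$ are known. The same algorithm, guided by the first components, finds all occurrences of $q$. So both patterns are skippable.

Suppose the machine runs forever, so that $p$ is resistant. Let $z$ be a position at distance at least $m$ from both ends of the text. If an algorithm facing the adversary halts without reading $z$, then a live alignment checks $z$. This alignment is an occurrence in one completion of the answers and not in another. So $D_p^{\rm all}(n)\ge n-2m$.

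For $q$, the adversary chooses first components in the same way. It uses the second component at a queried position to refute exactly those alignments for which this is the last unread checked position. Suppose an algorithm halts without reading such a position $z$, and query all other positions. Every alignment within the text that does not check $z$ has now been refuted. Some alignment that checks $z$ agrees with all first components read. It has not been refuted by a second component, because $z$ is unread. If it demands $b$ at $z$, then the character $(b,\emptyset)$ at $z$ creates an occurrence of $q$, while $(b,[m])$ leaves none. So $D_q(n)\ge n-2m$.

Neither pattern is skippable in this case, and by Proposition~\ref{prop:dich} both satisfy Rivest's bound.
\end{proof}

\subsection{Frames}
In the proof of Lemma~\ref{lem:multi}, each message $M$ is represented by the alignments in one residue class $\tau_M$ modulo a prime $L$. The symbols of the pattern intended for one message also appear under the alignments of all other messages, where they check unintended positions. We neutralize these positions by a set $F$ of further residues, called \emph{frames}, whose alignments always stay alive.

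Let $J$ be the set of messages; note that $|J|\ge2$. Given residues $\tau_j$ for $j\in J$ and a set $F\subseteq\Z_L$, write $T=F\cup\{\tau_j:j\in J\}$. We say that a map $\pi:\Z_L\to\{0,1,\wc\}$ \emph{fixes the bit $b$ at $z$} if $\pi(z-t)\in\{b,\wc\}$ for all $t\in T$, and $\pi(z-f)=b$ for some $f\in F$.

\begin{lemma}\label{lem:frame}
One can compute a prime $L$, distinct residues $\tau_j\in\Z_L$ for $j\in J$, and a set $F\subseteq\Z_L$ containing none of them, such that the following hold.
\begin{enumerate}
\item[(a)] Let $J_0,J_1\subseteq J$ be disjoint and not both empty. There is a map $\pi$ that fixes a bit at every $z\ne0$, has $\pi(-\tau_j)=b$ for $j\in J_b$, and has $\pi(-t)=\wc$ for all other $t\in T$.
\item[(b)] There is a map $\pi$ that fixes a bit $w(z)$ at every $z$. The function $w$ is not constant, and for every $\lambda\notin T$ there is $o$ with $\pi(o)=1$ and $w(\lambda+o)=0$.
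\end{enumerate}
\end{lemma}
\begin{proof}
Take the free abelian group on the following generators: $\tau_i$ for $i\in J$; \emph{helpers} $h_{ji},h'_{ji}$ for $j\in J\cup\{*\}$ and $i\in J$; and $f_1,f_2,f_3$. Let $O_j$ consist of the helpers with first index $j$, together with $-\tau_j$ when $j\ne*$. The sets $O_j$ are disjoint, and their union is linearly independent. Let $F$ consist of $f_1,f_2,f_3$ and all \emph{helper frames}
\[
o+\tau_i-h,\qquad\text{where } i\in J,\ \ j\in J\cup\{*\},\ \ o\in O_j,\ \ h\in\{h_{ji},h'_{ji}\},\ \ o\ne h,\ \ o\ne-\tau_i .
\]
In a helper frame, $h$ is the only helper with a negative coefficient, and it determines $i$ and $j$. No element of $T$ is the negative of a helper.

If there are $d$ generators, map them to $17^0,\dots,17^{d-1}$ modulo a prime $L>17^d$. Two vectors with coefficients in $[-8,8]$ are then congruent only if they are equal. All vectors compared below are of this kind, so we may argue with coefficients.

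\smallskip
\emph{Claim 1. Every nonzero element of $O_j+T$ lies in $O_j+F$.} If $o\in O_j$ and $o+\tau_i\ne0$, choose $h\in\{h_{ji},h'_{ji}\}$ other than $o$. Then $o+\tau_i=h+(o+\tau_i-h)$.

\smallskip
\emph{Claim 2. Let $j,j'\in J$ be distinct. If $t-\tau_j=o+t'$ with $t,t'\in T$ and $o\in O_{j'}$, then $t=\tau_j$.} We distinguish three cases.
\begin{itemize}
\item $t=f_k$. Then $t'=f_k$ and $o=-\tau_j$, which is not in $O_{j'}$.
\item $t=o_1+\tau_i-h$ is a helper frame, with $o_1,h\in O_{j''}$. The coefficient of $h$ forces $t'=o_2+\tau_i-h$ with $o_2\in O_{j''}$. Then $o_1+(-\tau_j)=o+o_2$. Since $o\ne-\tau_j$, independence gives $o=o_1$ and $o_2=-\tau_j$. Hence $j'=j''=j$, a contradiction.
\item $t=\tau_k$. Then $o+t'$ involves only the generators $\tau_i$. So either $t'$ is one of them, or $t'$ is a helper frame whose negative helper equals $o$. In both cases $o+t'=o_1+\tau_i$ for some $o_1\in O_{j'}$, and $o_1$ must be $-\tau_{j'}$. In $\tau_k-\tau_j=\tau_i-\tau_{j'}$, the coefficient of $\tau_j$ forces $k=j$.
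\end{itemize}

\emph{Claim 3. Let $O$ be a union of sets $O_j$, and let $z\in\Z_L$ be outside $O+T$. Then $z-f_k+T$ is disjoint from $O+T$ for some $k$.} Otherwise, for each $k\in[3]$ we have $z\equiv f_k-t_k+o_k+t'_k$ with $o_k\in O$ and $t_k,t'_k\in T$. Here $t_k\ne f_k$, since $z\notin O+T$. The three right-hand sides are equal as vectors, and the $k$-th has a positive coefficient at $f_k$. But each of them has positive coefficients at no more than two of $f_1,f_2,f_3$.

\smallskip
We now prove (a). Exchanging 0 and 1 if necessary, assume $J_1\ne\emptyset$. Let $O=\bigcup_{j\in J_1}O_j$ and $Z=O+T$, so that $0\in Z$. Define
\[
\pi(o)=\begin{cases}1,&\text{if }o\in O,\\ 0,&\text{if }(o+T)\cap Z=\emptyset,\text{ or }o=-\tau_j\text{ with }j\in J_0,\\ \wc,&\text{otherwise.}\end{cases}
\]
Let $z\in Z$ be nonzero. No $\pi(z-t)$ equals $0$: the set $z-t+T$ contains $z$, and $z-t=-\tau_j$ with $j\in J_0$ would give $z=0$ by Claim 2. By Claim 1, some $\pi(z-f)$ equals $1$. So $\pi$ fixes $1$ at $z$. If $z\notin Z$, then no $\pi(z-t)$ equals $1$, and by Claim 3 some $\pi(z-f_k)$ equals $0$. So $\pi$ fixes $0$ at $z$. Finally, for $t\in T$ the set $-t+T$ contains $0\in Z$, and $-t$ is not a helper. This gives the stated values of $\pi(-t)$.

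For (b), define $\pi$ in the same way with $O=O_*$ and $J_0=\emptyset$. Now $0\notin Z$, so the same argument shows that $\pi$ fixes the indicator function $w$ of $Z$ at every residue, and $w$ is not constant. Suppose that $\lambda\notin T$ and $\lambda+O_*\subseteq Z$. For each $o\in O_*$ we can write $\lambda\equiv o'+t-o$ with $o'\in O_*$ and $t\in T$, and all these expressions are the same vector. We have $o'\ne o$, since $\lambda\notin T$. Also $t$ is not a helper frame $o+\tau_i-h$, since then $o'+\tau_i-h$ would lie in $T$. So the vector has a negative coefficient at $o$. This holds for all $2|J|\ge4$ helpers in $O_*$, whereas $o'+t-o$ has negative coefficients at no more than two helpers. This contradiction proves (b).
\end{proof}

\subsection{The Multi-track Pattern}
\begin{proof}[Proof of Lemma~\ref{lem:multi}]
Take $L$, $\tau_M$ and $F$ from Lemma~\ref{lem:frame}, and represent residues by $0,\dots,L-1$. For a legal sequence $(M_i)$ and an integer $c$, the set of alignments
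\[
c+\bigl((F+L\Z)\cup\{iL+\tau_{M_i}:i\in\Z\}\bigr)
\]
is called a \emph{layout} with \emph{shift} $c\bmod L$.

The width is $W=2L$. A map $\pi$ on $\Z_L$ defines a track with the symbol $\pi(o\bmod L)$ at each offset $o\in[L]$ and with wildcards at the remaining offsets. We use three kinds of tracks.
\begin{itemize}
\item \emph{Record tracks.} For each entry $v\in[K]\times[\ell]$, take the map of Lemma~\ref{lem:frame}(a), where $J_b$ consists of the messages $M$ whose hole is not $v$ and which have $y_M[v]=b$. The positions of these tracks at the site $(i+1)L$ form \emph{record $i$}. The alignment $iL+\tau_M$ demands precisely that record $i$ spell $M$, and checks no other record. The alignments in $F+L\Z$ check no record.
\item \emph{The guard track}, given by Lemma~\ref{lem:frame}(b).
\item \emph{Cover tracks.} For each $Q\subseteq[W]$ such that $-Q$ meets every layout, take a track with 0 at the offsets in $Q$ and wildcards elsewhere. The condition on $Q$ is decidable, as it only involves three consecutive messages of a legal sequence.
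\end{itemize}

\emph{Safe systems.} The adversary answers 0 on the cover tracks and answers the records as the record adversary. At all other positions it answers the bit fixed by the track. Consider any moment and any unread position. Extend the chosen messages to a legal sequence in which this position is not a hole. If the position lies in an untouched record, this is achieved by first querying another entry of that record.

All alignments of the corresponding layout with $c=0$ are alive. They check every position other than the holes. Indeed, the frames check the positions with a fixed bit, the alignment $iL+\tau_{M_i}$ checks the rest of record $i$, and the cover tracks are checked because every translate of a layout is a layout. So the position is not exposed. Every site has a frame alignment over it, so the pattern is resistant.

\emph{Unsafe systems.} Suppose Asker forces a clash on $N$ cells, and let $R=(N+5)L$. Our strategy never reads a cover track. It stops as soon as a position at a site in $[R]$ is exposed. Assume for a contradiction that this never happens. Then at every moment the following holds.
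\begin{quote}
$(\ast)$ For every $z\in[R]$, there is a layout whose elements in $[z-2L,z-1]$ are all alive.
\end{quote}
Indeed, otherwise let $Q=\{o\in[W]:z-o\text{ is dead}\}$. Then $z-Q$ meets every layout, and hence so does $-Q$. So $Q$ defines a cover track, and its position at the site $z$ is exposed.

The strategy first reads the guard track at all sites in $[R]$. Let $z\in[2L,R]$, and let a layout as in $(\ast)$ have shift $c$. Its live frame alignments demand the bit $w(y-c)$ at every site $y\in[z-L,z]$ of the guard track. Since $L$ is prime and $w$ is not constant, any $L$ consecutive bits determine $c$. Therefore all these layouts have the same shift, for all $z\in[2L,R]$ and at all later moments, and the guard track agrees with $w(y-c)$ throughout $[L,R]$. The strategy now knows $c\in\{0,\dots,L-1\}$. We describe the rest for $c=0$; in general all sites and alignments below are translated by $c$. By Lemma~\ref{lem:frame}(b), every live alignment in $[L,R-L]$ lies in $T+L\Z$.

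The strategy follows Asker on the records $3,\dots,N+2$, running \textsc{Probe}$(k)$ whenever she names the list $A_k$. The play ends in one of three ways.
\begin{itemize}
\item \textsc{Probe} skips the hole of $M$ in record $i$. An alignment that checks this position lies in $[iL,(i+1)L)$. If it is alive, it must be $iL+\tau_{M'}$ for a message $M'$ with a different hole. But that alignment is dead by Lemma~\ref{lem:record}(a). So the hole is exposed.
\item Record $i$ is invalid. Then all alignments $iL+\tau_M$ are dead, contradicting $(\ast)$ for $z=(i+1)L$.
\item The labels of records $i$ and $i+1$ clash. By $(\ast)$ for $z=(i+2)L$, there are live alignments $iL+\tau_M$ and $(i+1)L+\tau_{M'}$ with $M,M'$ consecutive in a legal sequence. Both records have been read completely, so they spell $M$ and $M'$. Their labels then do not clash.
\end{itemize}
Each case is a contradiction, so the pattern is exposable.
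\end{proof}

\subsection{Merging the Tracks}
\begin{proof}[Proof of Lemma~\ref{lem:merge}]
Adding a track $0^W$ preserves both properties: the adversary answers 0 on it, and the exposing strategy ignores it. So assume that there are $(\kappa-1)^2$ tracks, with $\kappa\ge4$, and put $G=\kappa^2$.

The pattern $p$ consists of $W+8$ \emph{segments} of length $G$, each indexed by $0,\dots,G-1$. Every segment has 0's at the indices $0,\dots,\kappa-1$ and 1's at the indices $\kappa,2\kappa,\dots,(\kappa-1)\kappa$. We call these $2\kappa-1$ symbols the \emph{sync} symbols. The other $(\kappa-1)^2$ indices are assigned to the tracks. In the middle $W$ segments they carry the symbols of the tracks. In the first four and last four segments, the \emph{wings}, they carry wildcards. The \emph{phase} of an alignment is its starting position modulo $G$.

Suppose the multi-track pattern is resistant. The adversary fixes one phase, answers its sync positions with the sync symbols, and passes all other queries to the multi-track adversary. Each live multi-track alignment gives a live alignment of $p$. The latter checks the same track positions, and also the sync positions of all sites under it. So $p$ is resistant.

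Suppose the multi-track pattern is exposable on $R$ sites. The index of a sync 1 minus the index of a sync 0 takes all the values $1,\dots,G-\kappa$. Up to sign, these give all nonzero residues modulo $G$. This has the following consequence.
\begin{quote}
$(\dagger)$ If two alignments of different phases lie over the same $G$ consecutive positions, then their sync symbols conflict at one of these positions.
\end{quote}
Let $I_u=[uG,(u+1)G)$. An alignment that meets $I_u$ lies over all of $I_{u-1}$ or all of $I_{u+1}$. The strategy first reads $I_0$ and $I_2$. By $(\dagger)$, the live alignments over $I_0$ have a common phase, and so do those over $I_2$.

Assume first that no live alignment lies over both $I_0$ and $I_2$. Then every live alignment meeting $I_1$ begins or ends in $[0,3G)$. It meets $I_1$ in a wing, and checks only its sync positions there. At most two phases occur, and $2(2\kappa-1)<G$. So some position of $I_1$ is exposed.

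Otherwise let $\phi$ be the phase of a live alignment over both intervals. Call $I_u$ \emph{confirmed} if its sync positions for the phase $\phi$ have been read and carry the sync symbols. Thus $I_0$ and $I_2$ are confirmed. By $(\dagger)$, if $I_{v-1}$ and $I_{v+1}$ are confirmed, then every live alignment meeting $I_v$ has phase $\phi$. The strategy reads the sync positions of phase $\phi$ in $I_3,\dots,I_{R+5}$, in this order.
\begin{itemize}
\item A first mismatch occurs in $I_u$. Put $v=1$ if $u\le4$, and $v=u-2$ otherwise. Both neighbors of $I_v$ are confirmed, and the non-sync positions of $I_v$ are unread. A live alignment checking one of them would have phase $\phi$ and would check it outside the wings. It would then lie over $I_u$, since $u-v\le3$, and so would be dead. Hence these positions are exposed.
\item No mismatch occurs. Then all live alignments meeting $I_3\cup\dots\cup I_{R+4}$ have phase $\phi$. This region contains $R$ consecutive segments of phase $\phi$ whose track positions are unread. The multi-track strategy, run on these segments, exposes a position.
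\end{itemize}
In all cases the strategy stays within a fixed finite interval, so $p$ is exposable.
\end{proof}

\section{Conclusions}
We have shown that evasiveness is undecidable for finite sets of binary patterns. The validity of Rivest's bound is undecidable already for one pattern, with wildcards in the reporting problem and with character classes in the decision problem. The explicit criteria known for plain patterns therefore cannot be extended to complete criteria in any of these settings.

One natural case remains open: deciding whether a single binary wildcard pattern occurs. Our adversary must then refute every alignment eventually. It does so one alignment at a time by means of an alphabet that grows with the pattern, and we do not know how to achieve this with two letters.

It would also be interesting to know whether the undecidability persists for randomized algorithms, since our upper bounds save only a tiny fraction of the text and our lower bounds use an adaptive adversary.

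\end{document}
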